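\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{helly}{\sc Colorful Helly Theorem}
\newtheorem*{axR}{\sc $k$-Recombination}
\newtheorem*{axA}{\sc Alignment}
\newtheorem*{axU}{\sc Uniform Alignment}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Posterior Separability without Smoothness:\\ An Axiom on Recombining Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize all rationally inattentive preferences over menus that have a posterior-separable cost of information. De Oliveira and Mensch (2025) characterized those whose cost also satisfies a smoothness condition. Our single axiom, \emph{Recombination}, can be refuted by finitely many comparisons: given $r$ menus, one can take one act from each and obtain a menu at least as good as the worst of them. Here $r$ is the dimension of what the agent can learn, which in standard models is the number of states. This number is exact: no preference satisfies the axiom with fewer menus, and non-separable costs satisfy it with one more. Recombination is equivalent to a strengthening of Ignorance Equivalence, whose version for several priors characterizes uniformly posterior-separable costs without prior invariance or differentiability.
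\end{abstract}

\section{Introduction}

A decision maker (DM) who chooses a menu today may study the state of the world before picking an act from it. Most models of this situation take the cost of studying to be \emph{posterior separable}: a distribution $\pi$ over posterior beliefs costs
\[
c(\pi)=\int\psi(p)\,\pi(dp)
\]
for some function $\psi$. The assumption turns the DM's problem into one of concavification, as in Kamenica and Gentzkow (2011). We ask what it says about her ranking of menus.

De Oliveira, Denti, Mihm and Ozbek (2017) axiomatize the preferences generated by arbitrary costs. De Oliveira and Mensch (2025) add two axioms, Independence of Irrelevant Alternatives (IIA) and Ignorance Equivalence (IE). They prove that these hold exactly when the cost is posterior separable and $\psi$ is \emph{joint-directionally differentiable}. Their theorem leaves two things open. First, it does not cover every posterior-separable cost. It excludes any $\psi$ with a kink at the prior, such as total variation distance, so a violation of IIA is not evidence against posterior separability. Second, IE asserts that some act exists, and a finite list of comparisons does not exhaust the candidates.

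We settle both points with one axiom. Suppose that there are $n$ states and that the DM is able to learn in every direction. Each of $n$ advisers proposes a menu that she likes at least as much as some benchmark. \emph{Recombination} says that she can take one act from each adviser and still do at least as well as the benchmark. Theorem~\ref{thm:main} shows that this holds if and only if her cost is posterior separable. If she can learn only in some directions, $n$ is replaced by a smaller number $r$, which her preference reveals. No assumption is made on smoothness, on finiteness of the cost, or on the support of the prior.

Necessity follows from the colorful Helly theorem of Lov\'asz. Our main work is the converse. Every rationally inattentive preference needs at least $r$ advisers, and any failure of separability raises that number.

The theorem also gives a second characterization. \emph{Alignment} says that any menu can be shifted by an act so that it is exactly as good as a given menu and adds nothing to it. IE is the case in which the shifted menu is a singleton. In Section~5 we show that IE can be replaced, in the theorem of de Oliveira and Mensch, by a bound on the number of acts that the DM needs. We also show that Recombination cannot be restricted to menus of bounded size, and that its reference to the dimension cannot be avoided. Section~6 treats varying priors.

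\section{Model}

We use the setting of de Oliveira and Mensch (2025). The state space $\Omega$ has $n<\infty$ elements, and $\Delta=\Delta(\Omega)\subset\R^\Omega$ is the set of beliefs. Acts map states to a mixture space, on which the DM has an affine utility $u$ with range $\R$. We fix $u$ and identify an act with its vector of utilities $f\in\R^\Omega$. The constant act with utility $t$ is $t\one$. Every affine function on $\Delta$ has the form $p\mapsto f\cdot p$ for some act $f$.

A \emph{menu} is a nonempty finite set of acts. We write $F+G=\{f+g:f\in F,\,g\in G\}$, abbreviate $F+\{h\}$ to $F+h$, and set $\phi_F(p)=\max_{f\in F}f\cdot p$. All measures on $\Delta$ have finite support, and $\ip{\phi}{\mu}=\int\phi\,d\mu$.

\subsection{Rationally inattentive preferences}

Let $\Pi(p_0)$ be the set of distributions over $\Delta$ with mean $p_0$. A preference $\succsim$ over menus is \emph{rationally inattentive} if it is represented by
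\[
V(F)=\sup_{\pi\in\Pi(p_0)}\ \ip{\phi_F}{\pi}-\tilde c(\pi)
\]
for some prior $p_0$ and some cost $\tilde c:\Pi(p_0)\to[0,\infty]$ with $\tilde c(\delta_{p_0})=0$. Since $F\sim V(F)\one$, the preference determines $V$. Note that $V$ is monotone and $1$-Lipschitz in $\phi_F$, and that $V(F+h)=V(F)+h\cdot p_0$.

Following de Oliveira et al.\ (2017), define the \emph{canonical cost}
\begin{equation}\label{eq:c}
c(\pi)=\sup_F\ \ip{\phi_F}{\pi}-V(F).
\end{equation}
The formula shows that $0\le c\le\tilde c$ and that $c$ generates the same $V$. It also shows that $c$ is convex, weak$^*$ lower semicontinuous, and Blackwell monotone: pooling posteriors does not raise it.

Let $\Delta_N$ be the unit simplex of $\R^N$, and let
\[
Z_N=\Big\{(w,q)\in\Delta_N\times\Delta^N:\ \sum_i w_iq_i=p_0\Big\}.
\]
Pooling the posteriors at which the same act is chosen gives
\begin{equation}\label{eq:pool}
V(\{f_1,\dots,f_N\})=\max_{(w,q)\in Z_N}\ \sum_i w_i\,f_i\cdot q_i-c\Big(\sum_i w_i\delta_{q_i}\Big).
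\end{equation}
The maximum is attained because $Z_N$ is compact and $c$ is lower semicontinuous.

\subsection{Posterior-separable cost}

The preference has a \emph{posterior-separable representation} if $\tilde c$ can be taken to be $\ip{\psi}{\cdot}$, where $\psi:\Delta\to\R\cup\{\infty\}$ is lower semicontinuous and bounded below. As in de Oliveira and Mensch (2025), we call $\psi$ \emph{canonical} if in addition it is convex, $\psi\ge0=\psi(p_0)$, and $p_0$ lies in the relative interior of $\dom\psi=\{p:\psi(p)<\infty\}$.

\subsection{Dimension of learning}

Let $D$ be the union of the supports of all $\pi$ with $c(\pi)<\infty$, and let $L\subseteq\R^\Omega$ be its linear span. The \emph{dimension} of the preference is
\[
r=\dim L .
\]
By convexity of $c$, there is a $\pi^\circ$ of finite cost whose support spans $L$. We have $r=n$ whenever some $\pi$ of finite cost has a support that spans $\R^\Omega$. This is so, for instance, if $p_0$ has full support and all $\pi$ concentrated near $p_0$ have finite cost.

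The dimension can be read from the preference, because
\begin{equation}\label{eq:r}
L^\perp=\{b\in\R^\Omega:\ \{tb,-tb\}\sim 0\text{ for all }t>0\}.
\end{equation}
Indeed, $V(\{tb,-tb\})=\sup_\pi t\int|b\cdot p|\,d\pi-c(\pi)$. This is zero if $b\in L^\perp$. Otherwise $\pi^\circ$ makes it positive for large $t$.

\subsection{Optimal hyperplanes}

We need the usual dual description of concavification.

\begin{lemma}\label{lem:dual}
Let $\succsim$ have a posterior-separable representation $\psi$. Let $D_\psi\subseteq D$ be the union of the supports of the $\pi\in\Pi(p_0)$ with $\ip{\psi}{\pi}<\infty$. Then $V(F)\le t$ if and only if there is an $h\in L$ with
\[
h\cdot p_0=t\qquad\text{and}\qquad \phi_F(p)-\psi(p)\le h\cdot p\quad\text{for all }p\in D_\psi .
\]
\end{lemma}

\begin{proof}
For sufficiency, integrate the inequality. For necessity, mix finitely many distributions to get a $\pi$ with $\ip{\psi}{\pi}<\infty$ whose support affinely spans $\aff D_\psi$. Its mean $p_0$ therefore lies in $\ri\co D_\psi$. On $D_\psi$ the function $\phi_F-\psi$ is finite and bounded above. Its concave envelope is thus finite on $\co D_\psi$, and it equals $V(F)$ at $p_0$. The envelope has an affine majorant that touches it at $p_0$ (Rockafellar 1970, Theorem 23.4). Add $t-V(F)$ to this majorant, write the result as an act, and project the act orthogonally onto $L$.
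\end{proof}

\section{Main Theorem}

\subsection{Axioms}

A \emph{selection} from menus $F_1,\dots,F_k$ is a menu $\{f_1,\dots,f_k\}$ with $f_j\in F_j$ for every $j$. Neither the menus nor the acts need be distinct.

\begin{axR}
For all menus $F_1,\dots,F_k$, there is a selection $T$ such that $T\succsim F_j$ for some $j$.
\end{axR}

Equivalently, the best selection is at least as good as the worst of the $k$ menus. The axiom becomes weaker as $k$ grows. By \emph{Recombination} we mean $r$-Recombination. A violation consists of finitely many strict comparisons, all among menus built from the acts in $F_1,\dots,F_r$.

For intuition, think of each act as paired with the posterior at which it is chosen. Under posterior separability such a pair has a net payoff that does not depend on the other pairs in use. Pairs from different menus can then be combined freely, subject only to the $r$ linear equations of Bayes' rule. The axiom says that nothing else ties them together.

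\begin{axA}
For all menus $F$ and $G$, there is an act $h$ such that
\[
F\sim G+h\sim F\cup(G+h).
\]
\end{axA}

In terms of mixtures, Alignment says that for all $F,G$ there are acts $f,g$ such that $\frac12F+\frac12f$ and $\frac12G+\frac12g$ are indifferent to each other and to their union. Adding $h$ to every act in $G$ does not change the incentive to learn within $G$. The axiom says that a suitable $h$ removes all gain from being able to choose between the two menus.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $\succsim$ be a rationally inattentive preference of dimension $r$. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies Recombination;
\item $\succsim$ satisfies Alignment;
\item $\succsim$ has a posterior-separable representation;
\item the canonical cost is $c=\ip{\psi}{\cdot}$ for a canonical $\psi$.
\end{enumerate}
The function $\psi$ in (4) is unique up to the addition of an affine function that vanishes at $p_0$. Moreover, $\succsim$ never satisfies $k$-Recombination with $k<r$.
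\end{theorem}

Thus the least $k$ for which $k$-Recombination holds is always at least $r$, and it equals $r$ exactly for posterior-separable preferences.

\subsection{Example}\label{sec:example}

Let there be two states, write $p$ for the probability of the first, and let $p_0=\frac12$. De Oliveira and Mensch show that $\psi(p)=|p-\frac12|+(p-\frac12)^2$ violates IIA. By Theorem~\ref{thm:main}, it satisfies both of our axioms.

For a violation of Recombination, put $x=4p-2$. Suppose that the DM can run either of two experiments for free, and can learn in no other way. Experiment $A$ leads to $x=-1$ or $x=\frac12$, with probabilities $\frac13$ and $\frac23$. Experiment $B$ is its mirror image, and leads to $x=1$ or $x=-\frac12$. Let $t_z$ be the act with expected utility $2zx-z^2$, the tangent to $x^2$ at $z$. Consider
\[
F_1=\{t_{-1},t_{1/2}\},\qquad F_2=\{t_{-1/2},t_1\}.
\]
Both menus are worth $\frac12$: the first is suited to $A$ and the second to $B$. The four selections have the following values.
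\[
\begin{array}{c|cc}
 & t_{-1/2} & t_1\\ \hline
t_{-1} & -1/6 & 1/3\\
t_{1/2} & 5/12 & -1/6
\end{array}
\]
All are below $\frac12$, so the preference is not posterior separable. The DM can reach $x=-1$, and she can reach $x=1$, but she cannot use these two posteriors alone. Notice that she never needs more than two acts from a menu. The familiar bound on the number of acts in use is therefore not enough for posterior separability.

\section{Proof}

We use the following weakening of Alignment:
\begin{equation}\label{eq:approx}
V(F)=V(G)=0\quad\Longrightarrow\quad \inf_{h:\,h\cdot p_0=0}V\big(F\cup(G+h)\big)\le0. \tag{$*$}
\end{equation}
Clearly (2) implies \eqref{eq:approx}, and (4) implies (3). Section~\ref{sec:nec} shows that (3) implies (1) and (2). Sections~\ref{sec:face} and~\ref{sec:logdet} show that (1) implies \eqref{eq:approx}, and they rule out $k<r$. Section~\ref{sec:aff} shows that \eqref{eq:approx} implies (4), and it covers uniqueness.

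\subsection{Posterior separability implies Recombination and Alignment}\label{sec:nec}

We use the following result of Lov\'asz, published in B\'ar\'any (1982).

\begin{helly}
Let $\mathcal C_1,\dots,\mathcal C_{d+1}$ be nonempty finite families of convex subsets of $\R^d$. Suppose that $C_1\cap\dots\cap C_{d+1}\ne\emptyset$ whenever $C_j\in\mathcal C_j$ for all $j$. Then, for some $j$, the members of $\mathcal C_j$ have a common point.
\end{helly}

Assume (3). Given $F_1,\dots,F_r$, let $t$ be the value of the best selection. For each act $f$, define
\[
C(f)=\{h\in L:\ h\cdot p_0=t,\ \ f\cdot p-\psi(p)\le h\cdot p\text{ for all }p\in D_\psi\}.
\]
These are convex subsets of an affine space of dimension $r-1$. By Lemma~\ref{lem:dual}, $V(F)\le t$ if and only if $\bigcap_{f\in F}C(f)\neq\emptyset$. Every selection has this property, so some $F_j$ has it too. Hence $V(F_j)\le t$, which is Recombination.

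For Alignment, let $h_F$ and $h_G$ be given by Lemma~\ref{lem:dual} for $F$ with $t=V(F)$ and for $G$ with $t=V(G)$. Put $h=h_F-h_G$. Then $V(G+h)=V(F)$, and $h_F$ majorizes both $\phi_F-\psi$ and $\phi_{G+h}-\psi$ on $D_\psi$. So $V(F\cup(G+h))\le V(F)$. The reverse inequality holds by monotonicity.

\subsection{Recombination implies that optimal posteriors can be reweighted}\label{sec:face}

We start with a finite-dimensional lemma. It concerns a DM who faces $N$ fixed acts, receives a bonus $a_i$ for choosing act $i$, and pays $\gamma(w)$ for choice probabilities $w$. A bonus of $-\infty$ removes the act.

Formally, let $\gamma:\Delta_N\to[0,\infty]$ be lower semicontinuous with minimum $0$. For $a\in[-\infty,\infty)^N$, put
\[
U_\gamma(a)=\max_{w\in\Delta_N}\ w\cdot a-\gamma(w),
\]
with the convention $0\cdot(-\infty)=0$. A \emph{selection} from a list $a^1,\dots,a^k$ of such vectors is obtained by choosing an index $i_j$ for each $j$ and setting
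\[
b_i=\max\{a^j_i:\ i_j=i\},\qquad\text{where }\max\emptyset=-\infty .
\]
Call $U_\gamma$ \emph{$k$-colorful} if every list with $U_\gamma(a^j)\ge0$ for $j=1,\dots,k$ has a selection $b$ with $U_\gamma(b)\ge0$.

\begin{lemma}\label{lem:rank}
Suppose that $U_\gamma$ is $k$-colorful and that $W=\{w:\gamma(w)=0\}$ is convex. Let $W'$ be the set of maximizers over $W$ of a linear function, possibly the zero function. If $W'$ contains a strictly positive vector, then $\dim W'\ge N-k$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:rank}.
\end{proof}

To apply the lemma we need each act to be tied to a single posterior. We arrange this by adding a quadratic term to the payoff. Assume $r\ge2$, and fix a linear map $y:\R^\Omega\to\R^{r-1}$ whose kernel meets $L$ in the line $\R p_0$. Then $y$ is injective on $L\cap\Delta$, and $y(p_0)=0$. Put
\[
\Sigma(\pi)=\int y(p)y(p)^{\top}\pi(dp).
\]
If $\pi\in\Pi(p_0)$ is supported in $L$, then $\Sigma(\pi)$ is positive definite if and only if $\supp\pi$ spans $L$.

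Call $\Phi$ a \emph{rounded payoff} if $\Phi=\phi_K+Q_A$, where $K$ is a menu, $A$ is a symmetric positive definite matrix, and $Q_A(p)=y(p)^\top A\,y(p)$. Let
\[
V(\Phi)=\sup_{\pi\in\Pi(p_0)}\ \ip{\Phi}{\pi}-c(\pi),
\]
and call $\pi$ \emph{optimal} for $\Phi$ if it attains the supremum. For $p\in\Delta$, let the act $f^p$ be the sum of an act of $K$ that is best at $p$ and the tangent to $Q_A$ at $p$. Then $f^p\cdot p=\Phi(p)$, and
\begin{equation}\label{eq:tangent}
\Phi(q)-f^p\cdot q\ \ge\ \big(y(q)-y(p)\big)^\top A\,\big(y(q)-y(p)\big)\qquad\text{for all }q\in\Delta .
\end{equation}

\begin{lemma}\label{lem:face}
Suppose that $k$-Recombination holds for some $k\le r$. Let $\pi$ be optimal for a rounded payoff $\Phi$, and suppose that $\supp\pi$ spans $L$. Then $k=r$, and every $\pi'\in\Pi(p_0)$ with $\supp\pi'\subseteq\supp\pi$ is optimal for $\Phi$.
\end{lemma}

\begin{proof}
Write $\supp\pi=\{p_1,\dots,p_N\}$ and $f_i=f^{p_i}$. Let
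\[
P=\Big\{w\in\Delta_N:\ \sum_iw_ip_i=p_0\Big\}.
\]
This polytope contains a strictly positive vector, namely the weights $w^0$ of $\pi$. The $p_i$ have rank $r$, and the equation $\sum_iw_ip_i=p_0$ already implies $\sum_iw_i=1$. So $\dim P=N-r$. Define
\[
\gamma(w)=V(\Phi)-\max_{q:\,(w,q)\in Z_N}\Big[\sum_iw_i\,f_i\cdot q_i-c\Big(\sum_iw_i\delta_{q_i}\Big)\Big].
\]
This function is lower semicontinuous because $Z_N$ is compact, and it is nonnegative by \eqref{eq:tangent}.

Suppose $\gamma(w)=0$, and let $q$ attain the maximum. The cost is then finite, so $q_i\in L$ whenever $w_i>0$. For these $i$ we must also have $f_i\cdot q_i=\Phi(q_i)$, and \eqref{eq:tangent} gives $q_i=p_i$. It follows that
\[
W=\{\gamma=0\}=\Big\{w\in P:\ \sum_iw_i\delta_{p_i}\text{ is optimal for }\Phi\Big\},
\]
the inclusion from right to left being immediate. This set is compact and convex, and it contains $w^0$.

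By \eqref{eq:pool}, for every $a$ with at least one finite entry,
\[
U_\gamma(a)=V\big(\{f_i+a_i\one:\ a_i>-\infty\}\big)-V(\Phi).
\]
A selection from $k$ menus of this form has the same value as the menu of the corresponding selection $b$, since only the highest copy of each $f_i$ matters. So $k$-Recombination makes $U_\gamma$ $k$-colorful. Lemma~\ref{lem:rank} gives
\[
N-r=\dim P\ge\dim W\ge N-k .
\]
Hence $k=r$ and $\aff W=\aff P$.

Suppose that some $w^1\in P$ is not in $W$. Let $w^*$ be the last point of $W$ on the segment from $w^0$ to $w^1$. It is strictly positive, and it lies on the relative boundary of $W$. So $w^*$ maximizes over $W$ a linear function that is not constant on $W$. The set of maximizers has dimension less than $N-r$, which contradicts Lemma~\ref{lem:rank}. Therefore $W=P$.
\end{proof}

\subsection{Recombination implies approximate Alignment}\label{sec:logdet}

Lemma~\ref{lem:face} applies only when an optimal distribution spans $L$. We obtain one by choosing the quadratic term optimally, against a log-determinant penalty. The same minimization chooses the shift $h$.

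\begin{lemma}\label{lem:logdet}
If $k$-Recombination holds for some $k\le r$, then $k=r$ and \eqref{eq:approx} holds.
\end{lemma}

\begin{proof}
If $r=1$, then $V(F)=\phi_F(p_0)$ for all $F$, and $h=0$ works. So let $r\ge2$. Fix $\varepsilon>0$ and menus $F,G$ with $V(F)=V(G)=0$.

\emph{Step 1: $r$ posteriors suffice.} Let $\Phi$ be a rounded payoff and let $\pi\in\Pi(p_0)$. The menu $H=\{f^p:p\in\supp\pi\}$ has $V(H)\ge\ip{\Phi}{\pi}-c(\pi)$. Recombination, applied to $r$ copies of $H$, gives $T\subseteq H$ with $|T|\le r$ and $V(T)\ge V(H)$. Since $\phi_T\le\Phi$, formula \eqref{eq:pool} shows that
\begin{equation}\label{eq:rpoints}
V(\Phi)=\max_{(w,q)\in Z_r}\ \sum_iw_i\Phi(q_i)-c\Big(\sum_iw_i\delta_{q_i}\Big).
\end{equation}

\emph{Step 2: a minimization problem.} For $\lambda\in\R^{r-1}$, let $h_\lambda$ be the act with $h_\lambda\cdot p=\lambda\cdot y(p)$, so that $h_\lambda\cdot p_0=0$. For positive definite $A$, put
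\[
\Phi_{\lambda,A}=\phi_{F\cup(G+h_\lambda)}+Q_A,\qquad J(\lambda,A)=V(\Phi_{\lambda,A}).
\]
The function $J$ is continuous. Evaluating at $\pi^\circ$, and using $\ip{y}{\pi^\circ}=0$, we find a constant $M$ such that
\[
J(\lambda,A)\ge\tfrac12\ip{|\lambda\cdot y|}{\pi^\circ}+\tr\big(A\,\Sigma(\pi^\circ)\big)-M .
\]
The matrix $\Sigma(\pi^\circ)$ is positive definite, so the first term is a norm of $\lambda$ and the second is at least a positive multiple of $\tr A$. Hence
\[
J(\lambda,A)-\varepsilon\log\det A
\]
tends to infinity when $\|\lambda\|\to\infty$, or when an eigenvalue of $A$ tends to $0$ or $\infty$. It therefore has a minimizer. From now on $\theta=(\lambda,A)$ is a minimizer, and $\Phi=\Phi_{\lambda,A}$.

\emph{Step 3: the first-order condition.} Label each posterior in \eqref{eq:rpoints} with $0$ or $1$, according to whether the act is taken from $F$ or from the shifted $G$. A labelled point $z\in Z_r\times\{0,1\}^r$ splits $\sum_iw_i\delta_{q_i}$ into two measures, $\mu_0^z+\mu_1^z$. By \eqref{eq:rpoints}, $J=\max_zv_z$, where
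\begin{align*}
v_z(\lambda',A')={}&\ip{\phi_F}{\mu^z_0}+\ip{\phi_G}{\mu^z_1}-c(\mu^z_0+\mu^z_1)\\
&+\lambda'\cdot\ip{y}{\mu^z_1}+\tr\big(A'\,\Sigma(\mu^z_0+\mu^z_1)\big).
\end{align*}
Each $v_z$ is affine, or identically $-\infty$. Its intercept is upper semicontinuous in $z$, and its slope
\[
g(z)=\big(\ip{y}{\mu_1^z},\ \Sigma(\mu_0^z+\mu_1^z)\big)
\]
is continuous in $z$. Let $Z^*$ be the compact set of maximizers at $\theta$.

Fix a direction $d$, and let $z_t$ be a maximizer at $\theta+td$. Then $J(\theta+td)-J(\theta)\le t\,g(z_t)\cdot d$. Along a subsequence $t\downarrow0$, the $z_t$ converge to some $z$, and $z\in Z^*$ by upper semicontinuity. Since $\theta$ is a minimizer and the gradient of $\log\det A$ is $A^{-1}$, we get $g(z)\cdot d\ge(0,\varepsilon A^{-1})\cdot d$. As $d$ was arbitrary, the separation theorem shows that $(0,\varepsilon A^{-1})$ is a finite convex combination of points of $g(Z^*)$.

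Average the measures $\mu^z_0$ and $\mu_1^z$ with the same weights, and call the results $\mu_0$ and $\mu_1$. Then $\pi=\mu_0+\mu_1\in\Pi(p_0)$, and
\begin{equation}\label{eq:foc}
\ip{y}{\mu_1}=0,\qquad \Sigma(\pi)=\varepsilon A^{-1}.
\end{equation}
By convexity of $c$,
\begin{align*}
V(\Phi)&\le\ip{\phi_F+Q_A}{\mu_0}+\ip{\phi_G+\lambda\cdot y+Q_A}{\mu_1}-c(\pi)\\
&\le\ip{\Phi}{\pi}-c(\pi)\le V(\Phi).
\end{align*}
So $\pi$ is optimal for $\Phi$. Moreover, $\Phi=\phi_F+Q_A$ on $\supp\mu_0$, and $\Phi=\phi_G+\lambda\cdot y+Q_A$ on $\supp\mu_1$.

\emph{Step 4: separating the two menus.} Since $c(\pi)<\infty$ and $\Sigma(\pi)$ is positive definite, $\supp\pi$ spans $L$. Lemma~\ref{lem:face} applies, and in particular $k=r$.

By \eqref{eq:foc} and $\ip{y}{\pi}=0$, we also have $\ip{y}{\mu_0}=0$. Write $\mu_s=\alpha_s\pi_s$ for $s=0,1$, where $\alpha_s$ is the mass of $\mu_s$. If $\alpha_s>0$, the mean of $\pi_s$ is a point of $L\cap\Delta$ at which $y$ vanishes, so it is $p_0$. By Lemma~\ref{lem:face}, $\pi_s$ is optimal for $\Phi$. Thus, if $\alpha_0>0$,
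\[
V(\Phi)=\ip{\phi_F}{\pi_0}-c(\pi_0)+\ip{Q_A}{\pi_0}\le V(F)+\ip{Q_A}{\pi_0}=\ip{Q_A}{\pi_0}.
\]
Likewise $V(\Phi)\le\ip{Q_A}{\pi_1}$ if $\alpha_1>0$, because $\ip{y}{\pi_1}=0$ and $V(G)=0$. Averaging, and using $Q_A\ge0$,
\[
V\big(F\cup(G+h_\lambda)\big)\le V(\Phi)\le\ip{Q_A}{\pi}=\tr\big(A\,\Sigma(\pi)\big)=(r-1)\varepsilon .
\]
Since $\varepsilon$ was arbitrary, \eqref{eq:approx} follows.
\end{proof}

\subsection{Approximate Alignment implies posterior separability}\label{sec:aff}

Assume \eqref{eq:approx}. Subtracting constants from the menus in \eqref{eq:c} gives
\[
c(\pi)=\sup\{\ip{\phi_F}{\pi}:V(F)=0\}.
\]
Take $\pi,\pi'\in\Pi(p_0)$, $\alpha\in(0,1)$, $\eta>0$, and menus $F,G$ of value zero. Choose $h$ with $h\cdot p_0=0$ such that $K=F\cup(G+h)$ has $V(K)\le\eta$. Then
\begin{align*}
c\big(\alpha\pi+(1-\alpha)\pi'\big)&\ge\alpha\ip{\phi_K}{\pi}+(1-\alpha)\ip{\phi_K}{\pi'}-\eta\\
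&\ge\alpha\ip{\phi_F}{\pi}+(1-\alpha)\ip{\phi_G}{\pi'}-\eta .
\end{align*}
Let $\eta\to0$ and take suprema over $F$ and $G$. Together with convexity, this yields
\begin{equation}\label{eq:affine}
c\big(\alpha\pi+(1-\alpha)\pi'\big)=\alpha c(\pi)+(1-\alpha)c(\pi')\quad\text{in }[0,\infty].
\end{equation}

\begin{lemma}\label{lem:affine}
If the canonical cost satisfies \eqref{eq:affine}, then $c=\ip{\psi}{\cdot}$ for a canonical $\psi$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:affine}.
\end{proof}

This proves (4). Finally, two canonical functions with the same integrals on $\Pi(p_0)$ differ by $\xi\cdot(p-p_0)$ for some $\xi\in\R^\Omega$ (de Oliveira and Mensch 2025, Appendix A.2). The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Discussion of Main Theorem}

We first compare our axioms with those of de Oliveira and Mensch. IIA requires $F\cup G\sim F$ whenever $F\sim F\cap G\sim G$. IE requires each menu $F$ to have an act $h$ with $h\sim F\sim F\cup\{h\}$, so it is Alignment with $G=\{0\}$. Say that $\succsim$ is \emph{sparse} if every menu is indifferent to a submenu with at most $r$ acts. This is Recombination with $F_1=\dots=F_r$.

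\begin{proposition}\label{prop:iia}
Let $\succsim$ be rationally inattentive and satisfy IIA. Then IE, sparsity, and posterior separability are equivalent.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:iia}.
\end{proof}

Combined with their theorem, this shows that IIA and sparsity characterize the joint-directionally differentiable posterior-separable costs. Each of these two axioms can be refuted by finitely many comparisons.

When $r$ is not known, the test can be stated without it.

\begin{proposition}\label{prop:free}
A rationally inattentive preference is posterior separable if and only if the following holds for every $k\in\{1,\dots,n\}$. Whenever $F_1,\dots,F_k$ are menus and $b_1,\dots,b_{n-k}$ are linearly independent acts with $F_j+\{b_i,-b_i\}\sim F_j$ for all $i$ and $j$, some selection from $F_1,\dots,F_k$ is at least as good as some $F_j$.
\end{proposition}

\begin{proof}
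For sufficiency, take $k=r$ and let the $b_i$ be a basis of $L^\perp$. The indifferences then hold for all menus, so Recombination holds.

For necessity, let $\psi$ be as in Theorem~\ref{thm:main}(4), and let $\pi_j$ be optimal for $F_j$. Since
\[
V(F_j+\{b_i,-b_i\})\ge V(F_j)+\int|b_i\cdot p|\,d\pi_j,
\]
every $\pi_j$ is supported in the $k$-dimensional space $L'=\{b_1,\dots,b_{n-k}\}^\perp$. In particular $p_0\in L'$. Raise $\psi$ to $\infty$ outside $L'$. The resulting value $V'$ satisfies $V'\le V$ and $V'(F_j)=V(F_j)$. By \eqref{eq:r} it has dimension at most $k$, so it satisfies $k$-Recombination. The selection that works for $V'$ also works for $V$.
\end{proof}

The next result shows that three natural ways of changing the axiom all fail.

\begin{proposition}\label{prop:sharp}
Let $n\ge2$, and let $p_0$ have full support.
\begin{enumerate}
\item[(a)] Let $\psi$ be continuous and convex, with $\psi\ge0=\psi(p_0)$, and let $0<\kappa<\sup_\pi\ip{\psi}{\pi}$. Consider the capacity constraint under which $\pi$ is free if $\ip{\psi}{\pi}\le\kappa$ and infinitely costly otherwise. The resulting preference has $r=n$ and satisfies $(n+1)$-Recombination, but it is not posterior separable.
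\item[(b)] For every $m$, there is a rationally inattentive preference that is not posterior separable, but agrees with a posterior-separable preference on all menus with at most $m$ acts.
\item[(c)] Let $\succsim$ be rationally inattentive. Suppose that each of the menus $F_1,\dots,F_m$ has an optimal distribution whose posteriors all have full support. Then there are a finite set $S$ and a posterior-separable preference with state space $\Omega\times S$ that assigns the value $V(F_j)$ to each $F_j$, viewed as a menu of acts that do not depend on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

By (a), allowing one more menu admits the capacity constraint of Sims (2003). By (b), no condition on menus of bounded size characterizes posterior separability. Part (c) applies to every finite list of menus in the two-experiment example of Section~\ref{sec:example}. Any finite set of comparisons made by that DM could also be made by a posterior-separable DM who perceives additional, payoff-irrelevant states. A finite test that rejects her must therefore use knowledge of the state space, as Recombination does.

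\section{Uniform Posterior-Separable Costs}

Let $\Delta^\circ$ be the set of full-support beliefs. For each $p\in\Delta^\circ$, let $\succsim_p$ be a rationally inattentive preference with prior $p$, utility $u$, value $V_p$ and canonical cost $c_p$. De Oliveira and Mensch assume that the costs are prior invariant, and deduce from IIA and IE that they are uniformly posterior separable and differentiable. The following axiom yields an equivalence, and it makes the invariance assumption unnecessary.

\begin{axU}
For all $p,q\in\Delta^\circ$ and all menus $F,G$, there is an act $h$ such that
\[
F\cup(G+h)\sim_pF\qquad\text{and}\qquad F\cup(G+h)\sim_qG+h .
\]
\end{axU}

\begin{theorem}\label{thm:ups}
The following are equivalent:
\begin{enumerate}
\item every $\succsim_p$ has dimension $n$, and Uniform Alignment holds;
\item there is a convex, lower semicontinuous $\psi:\Delta\to\R\cup\{\infty\}$, finite on $\Delta^\circ$, such that each $\succsim_p$ is represented by the cost $\ip{\psi}{\pi}-\psi(p)$.
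\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Each preference has dimension $n$, and the set $D_\psi$ of Lemma~\ref{lem:dual} is $\dom\psi$ at every prior. That lemma gives acts $f$ and $g$ with
\[
\phi_{F+f}\le\psi,\quad V_p(F+f)=\psi(p),\qquad \phi_{G+g}\le\psi,\quad V_q(G+g)=\psi(q).
\]
The union $K=(F+f)\cup(G+g)$ has $\phi_K\le\psi$, so $V_p(K)\le\psi(p)$ and $V_q(K)\le\psi(q)$. Both are equalities by monotonicity. Subtracting $f$ from every act shows that $h=g-f$ works.

Assume (1). The case $p=q$ is Alignment. By Theorem~\ref{thm:main}, $c_p=\ip{\psi_p}{\cdot}$ with $\psi_p$ canonical. Since the dimension is $n$, the set $\dom\psi_p$ is a neighborhood of $p$ in $\Delta$.

Let $\pi,\pi'\in\Pi(p)$ and $\rho,\rho'\in\Pi(q)$ satisfy $\pi+\rho=\pi'+\rho'$. Given $F$ and $G$, let $K=F\cup(G+h)$ be as in the axiom. Then
\begin{align*}
c_p(\pi')+c_q(\rho')&\ge\ip{\phi_K}{\pi+\rho}-V_p(F)-V_q(G+h)\\
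&\ge\big[\ip{\phi_F}{\pi}-V_p(F)\big]+\big[\ip{\phi_G}{\rho}-V_q(G)\big].
\end{align*}
Taking suprema and using symmetry, we obtain $c_p(\pi)+c_q(\rho)=c_p(\pi')+c_q(\rho')$.

Now let $\mu$ and $\nu$ be distributions with a common mean $x$. For small $\varepsilon>0$, the beliefs $p'=(p-\varepsilon x)/(1-\varepsilon)$ and $q'=(q-\varepsilon x)/(1-\varepsilon)$ lie in $\dom\psi_p$ and $\dom\psi_q$, respectively. Apply the last equality to
\begin{align*}
\pi&=\varepsilon\mu+(1-\varepsilon)\delta_{p'},&\rho&=\varepsilon\nu+(1-\varepsilon)\delta_{q'},\\
\pi'&=\varepsilon\nu+(1-\varepsilon)\delta_{p'},&\rho'&=\varepsilon\mu+(1-\varepsilon)\delta_{q'} .
\end{align*}
Cancelling the finite terms gives
\begin{equation}\label{eq:swap}
\ip{\psi_p}{\mu}+\ip{\psi_q}{\nu}=\ip{\psi_p}{\nu}+\ip{\psi_q}{\mu}.
\end{equation}

Suppose that $q\in\Delta^\circ$ is interior to $\dom\psi_p$. Take $\nu=\delta_q$. Let $\mu$ have mean $q$ and be supported on an arbitrary belief $z$ and a belief close to $q$. The left side of \eqref{eq:swap} is finite if and only if $z\in\dom\psi_p$, and the right side is finite if and only if $z\in\dom\psi_q$. So the two domains agree. Taking $\nu$ to be any point mass in this domain, \eqref{eq:swap} shows that $\psi_p-\psi_q$ is affine there.

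Thus the class of $\psi_p$ modulo affine functions is locally constant in $p$. Since $\Delta^\circ$ is connected, the class is constant. Let $\psi$ be any one of the $\psi_p$. As $\psi_p(p)=0$ for every $p$, the function $\psi$ is finite on $\Delta^\circ$, and $c_p(\pi)=\ip{\psi}{\pi}-\psi(p)$.
\end{proof}

Unlike Recombination, Uniform Alignment asserts the existence of an act. We do not have a finitely refutable substitute for it.

\section{Related Literature and Discussion}

The closest work is de Oliveira and Mensch (2025), whose axioms go back to de Oliveira (2014). The term ignorance equivalent is from M\"uller-Itten, Armenter and Stangebye (2023). In their Section~5, de Oliveira and Mensch shift one menu so that it shares an ignorance equivalent with another. Alignment makes an axiom of the outcome of that step. Their theorem identifies $\psi$ exactly. Without differentiability at the prior, the affine indeterminacy in Theorem~\ref{thm:main} cannot be removed, as they point out.

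Denti (2022) and Caplin, Dean and Leahy (2022) characterize posterior separability using state-dependent stochastic choice, which reveals the DM's posteriors. Denti's test reallocates these posteriors across decision problems. Recombination is similar in spirit, but it reallocates acts and uses only the ranking of menus. The link between linearity under mixtures and posterior separability appears in Mensch (2018), and Lemma~\ref{lem:affine} is a version of it that allows infinite costs. That posterior separability implies sparsity is a standard consequence of Carath\'eodory's theorem. Le Treust and Tomala (2019) show that a capacity constraint can require one more posterior, which Proposition~\ref{prop:sharp}(a) parallels.

Several ideas in the proofs come from convex geometry and statistics. The chain of supports in Appendix~\ref{app:rank} is modelled on Reay's (1965) decomposition of positive bases; see Ivanov (2024) for a colorful version of that decomposition. The log-determinant device is borrowed from optimal experimental design (Kiefer and Wolfowitz 1960). IIA is essentially the locality axiom for the LP-type problems of Sharir and Welzl (1992), which Amenta (1994) relates to Helly-type theorems. The step from sparsity to Recombination in Proposition~\ref{prop:iia} adapts Lov\'asz's extremal argument, for which see De Loera et al.\ (2015). We are not aware of an earlier result in which the colorful Helly property forces a cost to be separable.

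\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rank}}\label{app:rank}

For a nonempty compact $X\subseteq\Delta_N$, let $\sigma_X(a)=\max_{w\in X}w\cdot a$. This is $U_\gamma$ for the function $\gamma$ that is $0$ on $X$ and $\infty$ elsewhere. Note that $w\mapsto w\cdot a$ is upper semicontinuous on $\Delta_N$.

\emph{Step 1: if $U_\gamma$ is $k$-colorful, so is $\sigma_{\{\gamma=0\}}$.} Write $X=\{\gamma=0\}$, and let $\sigma_X(a^j)\ge0$ for $j=1,\dots,k$. For every $\varepsilon>0$ we have $U_\gamma(\varepsilon a^j)\ge0$, so some selection $b$ from $a^1,\dots,a^k$ has $U_\gamma(\varepsilon b)\ge0$. There are finitely many selections, so the same $b$ works along a sequence $\varepsilon\downarrow0$. The corresponding maximizers $w_\varepsilon$ satisfy
\[
\varepsilon\,w_\varepsilon\cdot b\ge\gamma(w_\varepsilon)\ge0 .
\]
Hence $w_\varepsilon\cdot b\ge0$ and $\gamma(w_\varepsilon)\to0$. Any limit point $w$ lies in $X$ and has $w\cdot b\ge0$.

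\emph{Step 2: $\sigma_{W'}$ is $k$-colorful.} By Step 1, $\sigma_W$ is $k$-colorful. Let $W'$ be the set of maximizers of $w\cdot d$ over $W$, where $d\in\R^N$. After subtracting a constant from all entries of $d$, we may assume $\sigma_W(d)=0$. Let $\gamma'(w)=-w\cdot d$ on $W$, and $\gamma'=\infty$ elsewhere. Then $U_{\gamma'}(a)=\sigma_W(a+d)$. Adding $d$ to every vector in a list adds $d$ to every selection, so $U_{\gamma'}$ is $k$-colorful. Apply Step 1 to $\gamma'$.

\emph{Step 3: a chain of supports.} Since $W'$ is convex, the supports of its elements are closed under unions. By hypothesis, $\{1,\dots,N\}$ is one of them. Choose a chain
\[
\emptyset=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_m=\{1,\dots,N\}
\]
in which $E_1,\dots,E_m$ are supports and no further support can be inserted. Put $B_l=E_l\setminus E_{l-1}$ and $W_l=\{w\in W':\supp w\subseteq E_l\}$, so that $W_0=\emptyset$. The dimension of $W_l$ increases strictly with $l$, and therefore
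\begin{equation}\label{eq:chain}
\dim W'\ge m-1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:block}
\text{if $w\in W_l$ vanishes at some index in $B_l$, then $w\in W_{l-1}$.}
\end{equation}
Otherwise $E_{l-1}\cup\supp w$ could be inserted in the chain.

\emph{Step 4: a list with no good selection.} Write $\sigma=\sigma_{W'}$. By induction on $l$, we construct a list of $|E_l|-l$ vectors, all equal to $-\infty$ outside $E_l$, such that $\sigma(a)\ge0$ for each vector $a$ in the list and $\sigma(b)<0$ for each selection $b$. For $l=0$ take the empty list, whose only selection is $b\equiv-\infty$.

Suppose that the list for $l-1$ is given. For a selection $b$ from it and a number $M$, let $b^M$ equal $\max\{b_i,-M\}$ on $E_{l-1}$ and $-\infty$ elsewhere. The compact sets $\{w\in W':w\cdot b^M\ge0\}$ decrease as $M$ grows. Their intersection is empty because $\sigma(b)<0$. So we can fix $M$ such that $\sigma(b^M)<0$ for all of the finitely many selections $b$.

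Let $a$ equal $-M$ on $E_{l-1}$, $M'$ on $B_l$, and $-\infty$ elsewhere. Some element of $W'$ has support $E_l$, so $\sigma(a)\ge0$ for large $M'$. Append $|B_l|-1$ copies of $a$ to the list.

A selection $b'$ from the new list is $-\infty$ outside $E_l$, and it is also $-\infty$ at some index of $B_l$. By \eqref{eq:block}, any $w\in W'$ with $w\cdot b'>-\infty$ lies in $W_{l-1}$. On $E_{l-1}$ we have $b'\le b^M$, where $b$ is the selection made from the old list. Hence $\sigma(b')\le\sigma(b^M)<0$. This completes the induction.

The final list has $N-m$ vectors. If $N-m\ge k$, then Step 2 would give a selection with $\sigma\ge0$ from the first $k$ of them. Extending it to the whole list could only raise $\sigma$, which is a contradiction. So $N-m\le k-1$, and \eqref{eq:chain} gives $\dim W'\ge N-k$. \qed

\subsection{Proof of Lemma \ref{lem:affine}}\label{app:affine}

Let $\pi\in\Pi(p_0)$ be supported in $D$. By convexity, some $\pi'$ of finite cost has $\supp\pi'\supseteq\supp\pi$. For small $\varepsilon>0$ we can write $\pi'=\varepsilon\pi+(1-\varepsilon)\pi''$ with $\pi''\in\Pi(p_0)$. Then \eqref{eq:affine} gives $c(\pi)<\infty$. So $c(\pi)$ is finite exactly when $\supp\pi\subseteq D$.

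These distributions form a convex subset of the vector space of finitely supported signed measures on $D$. The subset lies in the hyperplane of mass one, and $c$ is real-valued and affine on it. Hence $c$ extends to a linear functional on the whole space. Let $\psi(p)$ be the value of this functional at $\delta_p$ for $p\in D$, and put $\psi=\infty$ outside $D$. Then $c=\ip{\psi}{\cdot}$ on $\Pi(p_0)$, and $\psi(p_0)=0$.

For convexity, take distinct $p,q\in D$ and $\alpha\in(0,1)$, and let $\pi$ have finite cost and charge both points. For small $\varepsilon$, pool mass $\varepsilon\alpha$ from $p$ with mass $\varepsilon(1-\alpha)$ from $q$. This does not raise the cost. So $\alpha p+(1-\alpha)q\in D$ and
\[
\psi(\alpha p+(1-\alpha)q)\le\alpha\psi(p)+(1-\alpha)\psi(q).
\]
The support of $\pi^\circ$ affinely spans $\aff D$, so $p_0\in\ri D$. After subtracting an affine function that supports $\psi$ at $p_0$, we have $\psi\ge0$, and the cost is unchanged.

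For lower semicontinuity, let $p_j\to p$ with $\psi(p_j)\to s<\infty$. Fix $\tau>0$ so small that $q_j=p_0-\tau(p_j-p_0)$ and $q=p_0-\tau(p-p_0)$ all lie in $\ri D$. A convex function is continuous on the relative interior of its domain, so $\psi(q_j)\to\psi(q)<\infty$. The distributions $(\tau\delta_{p_j}+\delta_{q_j})/(1+\tau)$ belong to $\Pi(p_0)$ and converge to $(\tau\delta_p+\delta_q)/(1+\tau)$. Lower semicontinuity of $c$ gives $\tau\psi(p)+\psi(q)\le\tau s+\psi(q)$, that is, $\psi(p)\le s$. \qed

\subsection{Proof of Proposition \ref{prop:iia}}\label{app:iia}

By Theorem~\ref{thm:main}, posterior separability implies both IE and sparsity. We prove the two converses under IIA.

\emph{IE implies Alignment.} Let $f$ and $g$ be the acts that IE provides for $F$ and $G$, and put $h=f-g$. The menus $F'=F\cup\{f\}$ and $G'=(G+h)\cup\{f\}$ are indifferent to $f$, and so is $G+h$. The intersection $F'\cap G'$ contains $f$, so it too is indifferent to $f$. By IIA, $F'\cup G'\sim f\sim F$. Monotonicity then gives $F\cup(G+h)\sim F$.

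\emph{Sparsity implies Recombination.} Suppose that Recombination fails for $F_1,\dots,F_r$. After adding a constant to all acts, we have $V(T)<0<V(F_j)$ for every selection $T$ and every $j$. The function $t\mapsto V(T\cup\{t\one\})$ is continuous and nondecreasing. It is negative for low $t$ and positive for $t>0$. Let $\tau(T)$ be its largest zero. Choose a selection $T=\{f_1,\dots,f_r\}$ for which $\tau=\tau(T)$ is smallest.

For $t>\tau$, the menu $T\cup\{t\one\}$ has positive value. By sparsity, so does a submenu with at most $r$ acts. That submenu must contain $t\one$, so it lies in $T_{-j}\cup\{t\one\}$ for some $j$, where $T_{-j}=\{f_i:i\ne j\}$. Let $t\downarrow\tau$ along a sequence with the same $j$. Then $H=T_{-j}\cup\{\tau\one\}$ has $V(H)=0$.

If $V(H\cup\{f\})=0$ for every $f\in F_j$, repeated use of IIA gives $V(H\cup F_j)=0$. This contradicts $V(F_j)>0$. So $V(H\cup\{f\})>0$ for some $f\in F_j$. But then the selection $T_{-j}\cup\{f\}$ has a smaller $\tau$, which is again a contradiction. \qed

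\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

(a) Revealing the state with small probability, and nothing otherwise, is free. So $r=n$. The constraint is slack at $\delta_{p_0}$, so Lagrange duality gives
\[
V(F)=\min_{\beta\ge0}\Big[\beta\kappa+\sup_{\pi\in\Pi(p_0)}\ip{\phi_F-\beta\psi}{\pi}\Big].
\]
By Lemma~\ref{lem:dual}, $V(F)\le t$ if and only if there are $\beta\ge0$ and $h\in\R^\Omega$ such that $\beta\kappa+h\cdot p_0=t$ and $f\cdot p\le\beta\psi(p)+h\cdot p$ for all $f\in F$ and $p\in\Delta$. Each act thus defines a convex set of pairs $(\beta,h)$ in an affine space of dimension $n$. The argument of Section~\ref{sec:nec} gives $(n+1)$-Recombination.

Now take $\pi$ with $\ip{\psi}{\pi}>\kappa$, and a menu $F$ with $\phi_F\le\psi$ and $\ip{\phi_F}{\pi}>\kappa$. Since $V(tF)\le t\kappa$ for all $t>0$, formula \eqref{eq:c} gives $c(\pi)=\infty$. Yet $c(\varepsilon\pi+(1-\varepsilon)\delta_{p_0})=0$ for small $\varepsilon$. So statement (4) of Theorem~\ref{thm:main} fails.

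(b) We may assume $m\ge n$. Let $\psi(p)=\|p-p_0\|^2$, and let $\pi^*\in\Pi(p_0)$ have $m+1$ points in its support. Let $\eta>0$ be the smallest reduction in $\ip{\psi}{\pi^*}$ obtained by pooling two of these points. Define $\tilde c=\ip{\psi}{\cdot}$, except that $\tilde c(\pi^*)=\ip{\psi}{\pi^*}-\eta\ge0$.

If $|F|\le m$, two posteriors of $\pi^*$ share a best act. Pooling them preserves the gross payoff and costs at most $\tilde c(\pi^*)$. So the discount does not affect the value of $F$. On the other hand, the menu of tangents to $\psi$ at the points of $\supp\pi^*$ has value at least $\eta$, while its submenus with at most $n$ acts have value at most $0$. The preference is not sparse, so it is not posterior separable.

(c) Let $\pi_j$ be the given optimal distribution for $F_j$, and let $I$ be the set of $j$ with $\pi_j\ne\delta_{p_0}$. Put $S=\prod_{j\in I}\supp\pi_j$, and define a prior on $\Omega\times S$ by
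\[
\hat p(\omega,s)=p_0(\omega)\prod_{j\in I}\frac{\pi_j(s_j)\,s_j(\omega)}{p_0(\omega)} .
\]
This prior is strictly positive. For $j\in I$ and $p\in\supp\pi_j$, the event $\{s_j=p\}$ has probability $\pi_j(p)$, and the conditional belief $q_{j,p}$ has marginal $p$ on $\Omega$. The beliefs $q_{j,p}$ and $\hat p$ have distinct supports. Set $\psi(q_{j,p})=c(\pi_j)$ and $\psi(\hat p)=0$, and put $\psi=\infty$ elsewhere.

A distribution of finite cost puts weights $w_{j,p}$ on the $q_{j,p}$ and weight $w_0$ on $\hat p$. It has mean $\hat p$ if and only if
\[
w_0+\sum_{j\in I}\frac{w_{j,s_j}}{\pi_j(s_j)}=1\qquad\text{for all }s\in S .
\]
Varying one coordinate of $s$ shows that $w_{j,p}/\pi_j(p)$ does not depend on $p$. The distributions of finite cost are therefore the mixtures of learning nothing and learning one coordinate $s_j$. A menu $F$ of acts that do not depend on $S$ has value
\[
\max\Big\{\phi_F(p_0),\ \max_{j\in I}\big[\ip{\phi_F}{\pi_j}-c(\pi_j)\big]\Big\}.
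\]
This is at most $V(F)$, with equality for $F=F_1,\dots,F_m$. \qed

\end{document}
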